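\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{defi}{Definition}[section]
\newtheorem{theo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\newcommand\R{\mathbb R}\newcommand\C{\mathbb C}
\renewcommand\d{\partial}\renewcommand\a{\alpha}
\newcommand\e{\varepsilon}\newcommand\s{\sigma}
\newcommand\cA{\mathcal A}\newcommand\cQ{\mathcal Q}\newcommand\cR{\mathcal R}
\newcommand\op{\operatorname{op}}\newcommand\tr{\operatorname{tr}}
\newcommand\re{\operatorname{Re}}

\begin{document}
\title[Arbitrary transitions to ellipticity]{Instability in first-order systems: arbitrary transitions and critical H\"older exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider quasi-linear first-order systems whose principal symbol has non-real eigenvalues at arbitrarily small times. For three types of defect of hyperbolicity, Lerner, Nguyen and Texier proved that solutions cannot be H\"older functions of the data with an exponent $\a>1/2$. We show that, if the coefficients are analytic in space, \emph{every} defect of hyperbolicity rules out Lipschitz dependence. This is optimal: each exponent $\a<1$ survives in some such system. For smooth coefficients we reach the full range $\a>1/2$, for eigenvalues of any multiplicity, under either a smallness condition on the singular set of the characteristic variety or conditions on a jet at one point. Finally, the restriction $\a>1/2$ cannot be removed: we construct a polynomial system which is not hyperbolic at $t=0$ and which has, for all small Sobolev data, classical solutions satisfying the estimate with $\a=1/2$.
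\end{abstract}
\maketitle

\section{Introduction}

We are concerned with the Cauchy problem for real systems with smooth coefficients
\begin{equation}\label{sys}
\d_tu+\sum_{1\le j\le d}A_j(t,x,u)\d_{x_j}u=F(t,x,u),\qquad u(t,x)\in\R^N,
\end{equation}
near a solution $\phi\in C^\infty([0,T_0]\times\bar U)$, where $U\subset\R^d$ is an open ball. The linearization at $\phi$ is
$$L=\d_t+\cA,\qquad \cA=\sum_j a_j(t,x)\d_{x_j}+b(t,x),\qquad a_j=A_j(t,x,\phi).$$
Writing $\rho=(x,\xi)$, we let
$$A(t,\rho)=\sum_j\xi_ja_j(t,x),\qquad P(t,\rho,\lambda)=\det(\lambda-A(t,\rho)).$$
Let $\rho_0=(x_0,\xi_0)$, with $x_0\in U$ and $\xi_0\ne0$. We say that \emph{hyperbolicity is lost at $(\rho_0,\lambda_0)$} if $(0,\rho_0,\lambda_0)$ is a limit of zeros of $P$ with $t\ge0$ and $\lambda\notin\R$. It is \emph{lost at $x_0$} if this holds for some $(\xi_0,\lambda_0)$. The latter simply means that the symbol is hyperbolic in no neighborhood of $(0,x_0)$ in $\{t\ge0\}$. We ask whether this alone makes the Cauchy problem ill-posed.

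\subsection{Loss of hyperbolicity and ill-posedness}

The necessity of hyperbolicity goes back to Lax \cite{Lax} and Mizohata \cite{Mi}; see also \cite{IP,W}. These results either concern the spectrum at the initial time or allow source terms, with which the problem can be restarted inside the elliptic zone. If only the datum may vary, a perturbation has to travel from $t=0$ to the elliptic zone, and it might be damped on the way.

M\'etivier \cite{M05} treated nonlinear systems with non-real spectrum at $t=0$. Instantaneous losses of hyperbolicity were studied by Lerner, Morimoto and Xu \cite{LMX} for complex scalar equations, and by Lerner, Nguyen and Texier \cite{LNT} for systems. The main result of \cite{LNT}, Theorem 2.2, assumes sharp bounds on a symbolic flow. These are verified in three cases (Theorems 1.2, 1.3 and 1.6 there): initial ellipticity, a double eigenvalue with $\d_tP\,\d_\lambda^2P>0$, and a whole branch of semi-simple double eigenvalues which split at nonzero imaginary speed. In the last two cases all other eigenvalues are simple. Later, Morisse \cite{Mo1,Mo2} obtained instabilities in Gevrey spaces for analytic systems, and Ndoumajoud and Texier \cite{NT} obtained non-existence in certain Sobolev spaces. These works also deal with initial ellipticity or with such nondegenerate splittings of double eigenvalues.

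\begin{defi}\label{def}
Let $0<\a\le1$. System \eqref{sys} is \emph{$\a$-stable at $x_0$} if there are $m$, $C$, $T>0$ and a ball $B=B(x_0,\delta)\subset U$ such that every $u_0$ close to $\phi(0)$ in $H^m(U)$ is the datum of at least one solution on $[0,T]\times B$ with
\begin{equation}\label{stab}
\sup_{0\le t\le T}\|u(t)-\phi(t)\|_{W^{1,\infty}(B)}\le C\|u_0-\phi(0)\|_{H^m(U)}^\a .
\end{equation}
\end{defi}

Ill-posedness in the sense of \cite[Definition 1.1]{LNT} means that, at some point, $\a$-stability fails for all $\a>1/2$. Uniqueness is not required, there or here.

\subsection{Arbitrary transitions}

Our first result assumes nothing on multiplicities, on the rate at which eigenvalues leave the real axis, or on the shape of the elliptic zone.

\begin{theo}\label{th:an}
Assume that, for small $t\ge0$, the coefficients $a_j,b$ extend to functions of $x$ which are holomorphic and uniformly bounded in a fixed complex neighborhood of $x_0$. If hyperbolicity is lost at $x_0$, then \eqref{sys} is not $1$-stable at $x_0$. More precisely, given $T$ and $\delta$, there is $\a_0<1$ such that the property in Definition \ref{def} fails for all $\a>\a_0$ and all $m$.
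\end{theo}

This applies to every Cauchy--Kovalevskaya solution of an analytic system. Analyticity in time is not needed. For linear systems we obtain a Lax--Mizohata theorem at positive times, without source terms.

\begin{cor}\label{cor:lin}
Let $L$ be as in Theorem \ref{th:an}, with hyperbolicity lost at $x_0$. For all data outside a meagre subset of $C^\infty(\bar U)$, the equation $Lu=0$ has no bounded weak solution on any set $[0,T]\times B(x_0,\delta)$.
\end{cor}

\subsection{Smooth coefficients}

We now drop analyticity. The next result allows any multiplicity and any order of degeneracy, even infinite. The characteristic variety has dimension $2d+1$, and we only ask that its singular set be smaller than a hypersurface in it.

\begin{theo}\label{th:thin}
Assume that hyperbolicity is lost at $(\rho_0,\lambda_0)$, with $\lambda_0\in\R$, and that near $(0,\rho_0,\lambda_0)$:
\begin{itemize}
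\item[(i)] the roots of $P(0,\rho,\cdot)$ are simple for almost every $\rho$;
\item[(ii)] the set $\{t>0,\ P=0,\ dP=0\}\subset\R^{2d+2}$ has zero $2d$-dimensional Hausdorff measure.
\end{itemize}
Then \eqref{sys} is not $\a$-stable at $x_0$, for any $\a>1/2$.
\end{theo}

We complement it with conditions at a single point. Let $\lambda_0$ be an eigenvalue of $A(0,\rho_0)$, of algebraic multiplicity $r$. Let $\Pi(t,\rho)$ be the total spectral projector of the $r$ nearby eigenvalues, and $\mu(t,\rho)$ their mean. If $r=2$, we write these eigenvalues as $\mu\pm\sqrt\Delta$. The maps $\Pi,\mu,\Delta$ are smooth.

\begin{theo}\label{th:jet}
System \eqref{sys} is not $\a$-stable at $x_0$, for any $\a>1/2$, in each of the following cases:
\begin{itemize}
\item[(a)] $\lambda_0\notin\R$;
\item[(b)] $\lambda_0\in\R$ and, at $(0,\rho_0,\lambda_0)$, either $r\ge3$ and $\d_tP\ne0$, or $r=2$ and $\d_tP\,\d_\lambda^2P>0$;
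\item[(c)] $\lambda_0\in\R$ and $(A-\mu)\Pi=t^kG+O\big((t+|\rho-\rho_0|)^{k+1}\big)$, for some integer $k\ge1$ and some constant matrix $G$ with a non-real eigenvalue;
\item[(d)] $\lambda_0\in\R$, $r=2$, $d\Delta(0,\rho_0)=0$, and the Hessian form of $\Delta$ at $(0,\rho_0)$ takes a negative value.
\end{itemize}
No assumption is made on the other eigenvalues.
\end{theo}

For smooth $\phi$, Theorems 1.2, 1.3 and 1.6 of \cite{LNT} are contained in (a), (b) and (d). Indeed, Hypothesis 1.5 of \cite{LNT} gives $\Delta=\d_t\Delta=0$ identically at $t=0$, and $\d_t^2\Delta<0$. Section 1.4 of \cite{LNT} points out a gap between the last two of these theorems. Case (d) closes it up to second order: a loss of hyperbolicity at a double eigenvalue now escapes Theorem \ref{th:jet} only if $d\Delta=0$ and the Hessian is nonnegative.

\subsection{Optimality of the exponents}

One would like every loss of hyperbolicity to exclude every exponent $\a>0$. In particular, the restriction $\a>1/2$ is described in \cite{LNT} as technical. That statement is false, in two ways.

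\begin{theo}\label{th:ex}
Let $d=2$, $\phi=0$ and $m=200$.
\begin{itemize}
\item[(i)] There is a semi-linear system with polynomial coefficients, not hyperbolic at any $(0,x_0)$, which is $1/2$-stable at every point.
\item[(ii)] For every $\a<1$, there is a smooth semi-linear system with coefficients independent of $x$, which loses hyperbolicity at every point and is $\a$-stable at every point.
\end{itemize}
In both cases the solutions are $C^1$ on the time interval $[0,1]$.
\end{theo}

By (i), the range $\a>1/2$ in Theorem \ref{th:jet}(a) and in \cite{LNT} is exact, endpoint included. By (ii), $\a=1$ is the only exponent which is excluded for all the systems of Theorem \ref{th:an}.

\subsection{Remarks and examples}

The results of \cite{M05,Mo1,Mo2} which cover all $\a>0$ bear on particular solutions of Cauchy--Kovalevskaya type. They do not contradict Theorem \ref{th:ex}, since uniqueness may fail, even for analytic systems \cite{M93}.

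Two questions remain open. We do not know whether Theorem \ref{th:an} holds for all smooth coefficients, nor whether analyticity in both $t$ and $x$ would lower $\a_0$ to $1/2$.

As an illustration, take $d=1$ and $A=\xi\left(\begin{smallmatrix}0&1\\q(t,x)&0\end{smallmatrix}\right)$. For Van der Waals gas dynamics, $q=p'(\phi_1)$. When the pressure law and the solution are analytic, Theorem \ref{th:an} applies as soon as $q$ takes negative values arbitrarily close to $(0,x_0)$ in $\{t\ge 0\}$. Theorem \ref{th:jet}(d) covers $q=x^2-t^2$ and $q=x^2t-t^2$. Theorem \ref{th:thin} covers $q=x^2-t^k$ for all $k\ge1$, and also $q=x^2-e^{-1/t}$.

\section{Reduction to a linear statement}

\begin{lem}\label{lem:lin}
The property in Definition \ref{def} implies the following. For all $v\in C^\infty(\bar U;\C^N)$ and all $\e\le\e_0$, there is $w$ on $[0,T]\times B$ such that
\begin{equation}\label{E}
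w(0)=v,\qquad \|w\|_{L^\infty}\le C\e^{\a-1}\|v\|_{H^m},\qquad \|Lw\|_{L^\infty}\le C\e^{2\a-1}\|v\|_{H^m}.
\end{equation}
\end{lem}

\begin{proof}
We may take $v$ real and of norm one. Let $u$ be a solution with datum $\phi(0)+\e v$ which satisfies \eqref{stab}, and let $w=(u-\phi)/\e$. By Taylor's formula, $|L(u-\phi)|\le C|u-\phi|(|u-\phi|+|\nabla_x(u-\phi)|)\le C\e^{2\a}$.
\end{proof}

All our instability results are proved by contradicting \eqref{E}. We also use a classical construction of Lyapunov.

\begin{lem}\label{lem:lyap}
If a matrix $G$ has an eigenvalue with positive real part, there are $\gamma>0$, a Hermitian matrix $S$ and a vector $\mathbf e$ such that $\langle S\mathbf e,\mathbf e\rangle=1$ and $\re\langle S(G-\gamma)y,y\rangle\ge|y|^2$ for all $y$.
\end{lem}

\begin{proof}
Choose $\gamma>0$ below the largest real part of an eigenvalue, and distinct from all these real parts. Let $\pi_\pm$ be the spectral projectors of $G$ for $\pm\re(\lambda-\gamma)>0$, and set
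$$\langle Sy,y\rangle=4\int_0^\infty\big(|e^{-s(G-\gamma)}\pi_+y|^2-|e^{s(G-\gamma)}\pi_-y|^2\big)ds.$$
Then $\re\langle S(G-\gamma)y,y\rangle=2|\pi_+y|^2+2|\pi_-y|^2\ge|y|^2$, and $S$ is positive on the range of $\pi_+$.
\end{proof}

The proofs of Theorems \ref{th:an} and \ref{th:thin} do not follow a prescribed mode. They rest on two forms of Liouville's theorem. In Section \ref{sec:an}, reality of the coefficients prevents the set of attainable states from losing volume, whereas ellipticity forces it to. In Section \ref{sec:thin}, fewer real bicharacteristics arrive at a positive time than leave $t=0$, so that some of them return to $t=0$.

\section{Proof of Theorem \ref{th:an}: arbitrary transitions}\label{sec:an}

We assume \eqref{E}, with $\a\ge1/2$, and we may decrease $T$.

\subsection{Hermite functions}

Let $\chi\in C_c^\infty(B;[0,1])$ be equal to $1$ on $B(x_0,3r_0)$, with $r_0$ small. We modify $a_j,b$ outside the support of $\chi$ so as to make them smooth, real and compactly supported in $\R^d$. Given $|x_1-x_0|\le r_0$, $|\xi_1|=1$ and $h>0$, consider the orthonormal basis
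$$e_\beta(x)=h^{-d/4}e^{ix\cdot\xi_1/h}H_\beta\big((x-x_1)/\sqrt h\big),\qquad\beta\in\mathbb N^d,$$
where the $H_\beta$ are the Hermite functions. We call $|\beta|$ the \emph{level} of $e_\beta$, and let $\mathcal Ne_\beta=|\beta|e_\beta$. In $L^2(\R^d;\C^N)$, denote by $E_n$ the span of the levels at most $n$, and by $\Pi_n$ the orthogonal projector onto it. Let $W_n=e^{-\mathcal N}\Pi_n$, and let $K_n(t)=hW_n\cA W_n^{-1}$, an operator on $E_n$.

\begin{lem}\label{lem:herm}
There are $R,C,C_1>0$, independent of $x_1,\xi_1,h$, such that for $1\le n\le R/h$ and $t\le T$,
\begin{gather}
\|K_n-iA(t,x_1,\xi_1)\|\le C\sqrt{hn},\qquad\|K_n\|\le C_1,\label{h1}\\
\|hW_n\cA(1-\Pi_n)\|+\|\Pi_n1_{|x-x_1|\ge r_0}\|\le Ce^{-n}.\label{h2}
\end{gather}
Moreover, if $\Theta$ is a function of $\mathcal N$ with values in $[0,1]$, then
\begin{equation}\label{h3}
|\re\tr(K_n\Theta)|\le Ch\dim E_n.
\end{equation}
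\end{lem}

\begin{proof}
The operators $X_j=x_j-x_{1j}$ and $D_j=h\d_{x_j}-i\xi_{1j}$ change the level by one unit, and have norm at most $\sqrt{2h(l+1)}$ on $E_l$. Hence $\||X|^k\Pi_{n+1}\|\le(C\sqrt{hn})^k$ for $1\le k\le n+1$. With $k=n$ and $R$ small, this bounds the second term in \eqref{h2}.

Let $g$ be one of the coefficients or of their first derivatives, and let $g_k$ be its Taylor polynomial at $x_1$ of degree less than $k$. By Cauchy's estimates and boundedness of $g$, we have $|g-g_k|\le(C|X|)^k$ on all of $\R^d$. Thus $\|(g-g_k)\Pi_{n+1}\|\le\vartheta^k$, with $\vartheta=C\sqrt{hn}$, while $g_k$ changes the level by less than $k$. We apply this to the adjoint of $\mathcal E=h\cA-iA(t,x_1,\xi_1)$, namely
$$\mathcal E^*=-\sum_ja_j^*D_j-i\sum_j\xi_{1j}\big(a_j^*-a_j^*(t,x_1)\big)+h\Big(b^*-\sum_j\d_{x_j}a_j^*\Big).$$
For a unit vector $y$ of level $l\le n$, we find $\|\mathcal E^*y\|\le C\vartheta$. Besides, for $1\le k\le n+1$, the part of $\mathcal E^*y$ whose level differs from $l$ by at least $k$ has norm at most $C\vartheta^k$. Choose $R$ so that $\vartheta\le e^{-2}$. Summing over the diagonals gives
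$$\|W_n\mathcal EW_n^{-1}\|\le C\sum_{k\in\mathbb Z}e^{|k|}\vartheta^{\max(1,|k|)}\le C\vartheta,$$
and similarly $\|W_n\mathcal E(1-\Pi_n)\|\le C\sum_{l\le n}e^{-l}\vartheta^{n+1-l}\le Ce^{-n}$. This proves \eqref{h1} and \eqref{h2}.

Conjugation by $W_n$ does not change diagonal entries. Since the coefficients are real, the trace of the $N\times N$ diagonal block of $K_n$ with index $\beta$ has real part
$$h\int\Big(\tr b-\frac12\sum_j\d_{x_j}\tr a_j\Big)|e_\beta|^2dx=O(h).$$
This gives \eqref{h3}.
\end{proof}

By assumption we may now fix $(t_1,x_1,\xi_1)$, with $t_1<\min(T,R/(4C_1))$, such that $A_1=A(t_1,x_1,\xi_1)$ has a non-real eigenvalue.

\subsection{The attainable states}

Let $h\to0$, $n=\lfloor R/h\rfloor$ and $\e=e^{-2n}$. The standard basis vectors $v$ of $E_n$ satisfy $\|v\|_{H^m}\le Ch^{-m}$. For each of them choose $w_v$ as in \eqref{E}, and extend $v\mapsto w_v$ linearly. Define $Z(t):E_n\to L^2$ by
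$$Z(t)v=M^{-1}\chi w_v(t),\qquad M=h^{-m-d}\e^{\a-1}.$$
Since $\dim E_n=O(h^{-d})$, we have $\|Z\|\le1$ for small $h$. The function $(\d_t+\cA)Zv$ is the sum of $M^{-1}\chi Lw_v$, of norm at most $\e^\a\|v\|\le e^{-n}\|v\|$, and of a term of norm $O(\|v\|)$ supported in $|x-x_1|\ge r_0$. By \eqref{h2}, for each $1\le l\le n$, the operator $Y_l=W_lZ$ solves
\begin{equation}\label{Y}
\d_tY_l+h^{-1}K_lY_l=G_l,\qquad\|G_l\|\le Ch^{-1}e^{-l}.
\end{equation}
Let $\Gamma=\Pi_nZZ^*\Pi_n$, so that $0\le\Gamma\le1$ on $E_n$. As $\Pi_nZ(0)=M^{-1}\Pi_n\chi\Pi_n$, bound \eqref{h2} gives $\Gamma(0)\ge(2M)^{-2}$. We measure the volume missed by the attainable states with
$$\mathcal D(t)=\log\det(\s^2W_n^{-2}+1)-\log\det(\s^2W_n^{-2}+\Gamma),\qquad\s(t)=e^{-n/2+C_1t/h}.$$

\subsection{Upper bound}

The next lemma is a variant of the monotonicity of relative entropy.

\begin{lem}\label{lem:up}
For $t\le T$, we have $\mathcal D(t)\le(2\log M+C)\dim E_n$.
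\end{lem}

\begin{proof}
At $t=0$ this follows from $\Gamma(0)\ge(2M)^{-2}$. Let $Y=Y_n/\s$, $X=YY^*$ and $X_0=W_n^2/\s^2$. Then
$$X\le X_0,\qquad\mathcal D=\log\det(1+X_0)-\log\det(1+X).$$
Let $\Theta=X(1+X)^{-1}$ and $\Theta_0=X_0(1+X_0)^{-1}$. Since inversion reverses the order of positive matrices, $\Theta\le\Theta_0$. Let also $H=\frac12(K_n+K_n^*)+C_1\ge0$. By \eqref{Y},
\begin{align*}
\d_t\log\det(1+X)&=-\tfrac2h\tr(H\Theta)+\tfrac2\s\re\tr\big(Y^*(1+X)^{-1}G_n\big),\\
\d_t\log\det(1+X_0)&=-\tfrac{2C_1}h\tr\Theta_0=-\tfrac2h\tr(H\Theta_0)+\tfrac2h\re\tr(K_n\Theta_0).
\end{align*}
We have $\tr(H(\Theta_0-\Theta))\ge0$. Besides, $\|Y^*(1+X)^{-1}\|\le1/2$ and $\|G_n\|/\s\le Ch^{-1}e^{-n/2}\le1$. With \eqref{h3} we obtain $\d_t\mathcal D\le C\dim E_n$.
\end{proof}

\subsection{Lower bound}

\begin{lem}\label{lem:low}
There is $R_1>0$, independent of $\a$ and $m$, such that for small $h$ and $l=\lfloor R_1/h\rfloor$,
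$$\mathcal D(t_1)\ge(l-\log2)\,\#\{\beta:|\beta|\le l/4\}.$$
\end{lem}

\begin{proof}
Since $A_1$ is real, Lemma \ref{lem:lyap} applies to $-iA_1$ and provides $\gamma,S,\mathbf e$. By \eqref{h1}, we can choose $\tau>0$, and then $R_1<\min(\gamma\tau,R/6)$, such that $t_1+\tau\le T$ and $\|K_l-iA_1\|\le1/(2|S|)$ on $[t_1,t_1+\tau]$. For $v\in E_n$, let $q=\langle SY_lv,Y_lv\rangle$. On this interval, \eqref{Y} gives
$$q'\ge\frac{2\gamma}hq+\frac1h\|Y_lv\|^2-2|S|\,\|G_lv\|\,\|Y_lv\|\ge\frac{2\gamma}hq-h|S|^2\|G_lv\|^2.$$
As $q(t_1+\tau)\le|S|\|v\|^2$, we deduce
\begin{equation}\label{cone}
q(t_1)\le Ch^{-1}e^{-2l}\|v\|^2.
\end{equation}

Let $V'\subset E_l$ be spanned by the left singular vectors of $\Pi_lZ(t_1)$ with singular values at least $e^{-l/2}$, and let $V$ be its orthogonal complement in $E_l$. Every $\psi\in V'$ is of the form $\Pi_lZ(t_1)v$ with $\|v\|\le e^{l/2}\|\psi\|$. By \eqref{cone}, it satisfies
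$$\langle SW_l\psi,W_l\psi\rangle\le Ch^{-1}e^{-l}\|\psi\|^2.$$
On the span of the $e_\beta\mathbf e$ with $|\beta|\le l/4$, the same form is at least $ce^{-l/2}\|\psi\|^2$. This span therefore meets $V'$ trivially, so that $\dim V\ge\#\{|\beta|\le l/4\}$.

For $\psi\in V$, we have $\langle\Gamma(t_1)\psi,\psi\rangle\le e^{-l}\|\psi\|^2$. Since $2C_1t_1+3R_1<R$, we also have $\s(t_1)^2W_n^{-2}\le e^{-l}$ on $E_l$. Consider the eigenvalues of the form $\s^2W_n^{-2}+\Gamma$ relative to $\s^2W_n^{-2}+1$, at time $t_1$. They belong to $(0,1]$, and their product is $e^{-\mathcal D(t_1)}$. By the min-max principle, at least $\dim V$ of them are at most $2e^{-l}$.
\end{proof}

\subsection{Conclusion}

We have $\log M=2(1-\a)n+o(n)$ and $\dim E_n\sim Nn^d/d!$. Comparing Lemmas \ref{lem:up} and \ref{lem:low} as $h\to0$, we find
$$1-\a\ge N^{-1}(R_1/4R)^{d+1}.$$
This proves Theorem \ref{th:an}.

For Corollary \ref{cor:lin}, consider the set of data which have a weak solution bounded by $j$ on $[0,1/j]\times B(x_0,1/j)$. It is convex and symmetric, and it is closed by weak compactness. If it had an interior point in $C^\infty(\bar U)$, it would contain all smooth data which are small in some $H^m$. Then \eqref{E} would hold with $\a=1$ and $Lw=0$. The above argument used only \eqref{E}, in the weak sense. Hence each of these sets is nowhere dense. \qed

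\section{Proof of Theorem \ref{th:jet}(a)--(c): self-similar transitions}\label{sec:jet}

From now on $\op(\cdot)$ is the semiclassical Weyl quantization with parameter $h$, for which we refer to \cite{Z}. The scalings below generalize those of \cite{LNT}. However, we construct a decaying solution of the adjoint equation, and for this crude bounds suffice.

\subsection{A criterion}

Suppose that near $(0,\rho_0)$ a smooth real change of basis brings $A$ to the form $\operatorname{diag}(\mu+A_0,A_1)$. Here $\mu$ is a real scalar, and the two blocks have disjoint spectra at $(0,\rho_0)$. The block $A_1$ may be absent.

\begin{prop}\label{prop:scal}
Let $\ell\ge0$, $0<\varsigma<\min(1,\frac{1+\ell}2)$ and $D(t)=\operatorname{diag}(t^{w_i})$, with $0\le w_i\le1$. Assume that, as $\theta\to0$,
\begin{equation}\label{blow}
\theta^{-\ell}D(\theta)^{-1}A_0(\theta s,\rho_0+\theta^\varsigma\rho)D(\theta)\longrightarrow a(s),
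\end{equation}
together with all derivatives in $\rho$, uniformly for $0\le s\le1$ and $|\rho|\le1$. Assume that $a(1)$ has a non-real eigenvalue. Then \eqref{E} is false, for all $\a>1/2$ and all balls $B$ containing $x_0$.
\end{prop}

\begin{proof}
\emph{Step 1: reduction to one block.} The principal symbol of the adjoint equation $\d_t\psi=\cA^*\psi$ is the transpose of $A$. It satisfies the same assumptions, with $tD(t)^{-1}$ in place of $D(t)$, and we keep the same notation for it. We decouple the blocks as in \cite{Tay}, by solving a Sylvester equation at each order in $h$. This gives bounded symbols $\mathsf q$ and $\mathsf b$, with $\mathsf q$ compactly supported and of injective principal part at $(0,\rho_0)$, such that
\begin{equation}\label{dec}
h(\d_t-\cA^*)\op(\mathsf q)=\op(\mathsf q)\big(h\d_t+i\op(\mu+A_0)+h\op(\mathsf b)\big)
\end{equation}
microlocally near $\rho_0$, modulo $O(h^\infty)$. We extend $\mu$ to a real symbol with compact support.

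Let $\nu=M\log(1/h)$, with $M$ to be chosen, and define $\theta$ by $\theta^{1+\ell}=h\nu$. Substitute $D(\theta)\Phi(t/\theta)$ in the last operator in \eqref{dec}. Cut off the difference between the two sides of \eqref{blow} outside $|\rho|\le1$. We are led to
\begin{equation}\label{Phi}
\d_s\Phi+i\frac\theta h\op(\mu)\Phi+i\nu\big(a(s)+E(s)\big)\Phi=0,\qquad\|E(s)\|=o(1).
\end{equation}
Indeed, $\theta^\varsigma\ge h^{\delta_1}$ with $\delta_1=\varsigma/(1+\ell)<1/2$, so that the cut-off difference is $o(1)$ in the symbol class $S_{\delta_1}$. The contribution of $\mathsf b$ to $E$ is $O(1/\nu)$, because $|w_i-w_j|\le1$.

Apply Lemma \ref{lem:lyap} to $ia(1)$. Let $\Phi$ be the solution of \eqref{Phi} for which $\Phi(1)$ is $\mathbf e$ times the normalized coherent state at $\rho_0$. Since $\op(\mu)$ is self-adjoint, the flow from $s'$ to $s$ has norm at most $e^{C_0\nu|s-s'|}$, with $C_0=1+\sup|a|$. This bound is polynomial in $1/h$.

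\emph{Step 2: localization.} Let $\chi=\op(\chi_0((\rho-\rho_0)/\theta^\varsigma))$, where $\chi_0\in C_c^\infty$ equals $1$ near $0$. Its commutator with the operator in \eqref{Phi} has norm $O(\theta^{1-\varsigma}+\nu h^{1-2\delta_1})=O(h^{\kappa})$, for some $\kappa>0$. Modulo $O(h^\infty)$, this commutator is unchanged by right multiplication with $1-\chi'$, for a smaller cut-off $\chi'$ of the same type. Duhamel's formula and induction on $j$ give
$$\|(1-\chi)\Phi(s)\|\le C_{j,\chi}h^{j\kappa}e^{C_0\nu(1-s)}\qquad\text{for all $j$ and all such $\chi$.}$$
Thus the cut-offs only produce errors $O(h^\infty)$. Let $\psi(t)$ be $\op(\mathsf q)D(\theta)\Phi(t/\theta)$, multiplied by a cut-off in $C_c^\infty(B)$ which equals $1$ near $x_0$. Then $\d_t\psi-\cA^*\psi=O(h^\infty)$ on $[0,\theta]$, and
$$\|\psi(t)\|_{H^k}\le C_kh^{-k}\|\Phi(t/\theta)\|,\qquad\|\psi(0)\|\ge c\,\theta\|\Phi(0)\|.$$

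\emph{Step 3: decay.} The limit \eqref{blow} implies $a(s)=s^\ell D(s)a(1)D(s)^{-1}$ for $s>0$. Fix $s_0\in(0,1/2)$. On $[s_0,1]$, let $\tilde\Phi=D(s)^{-1}\Phi$ and $q=\langle S\tilde\Phi,\tilde\Phi\rangle$. As $\op(\mu)$ commutes with $S$ and $D$, we have for small $h$
$$-q'\ge\nu s^\ell\big(2\gamma q+\|\tilde\Phi\|^2\big),\qquad q(1)=1.$$
Hence $q>0$, $\int_{s_0}^1\|\tilde\Phi\|^2ds\le Cq(s_0)$, and $q(s_0)\ge e^{2c_0\nu}$ with $c_0=\gamma\int_{1/2}^1s^\ell ds$. Using the crude bound on $[0,s_0]$, we get
$$e^{c_0\nu}\|\Phi(1)\|+\int_0^1\|\Phi\|\,ds\le Ce^{C_0s_0\nu}\|\Phi(0)\|.$$

\emph{Step 4: duality.} Take $v=\psi(0)$ and $\e=e^{-c_0\nu}$ in \eqref{E}. Then
$$\|\psi(0)\|^2=\langle w(\theta),\psi(\theta)\rangle-\int_0^\theta\langle Lw,\psi\rangle\,dt+O(h^\infty).$$
Dividing by $\|\Phi(0)\|^2$, which is at least a power of $h$, we find
$$h^2\le\theta^2\le Ch^{-m}e^{C_0s_0\nu}(\e^\a+\e^{2\a-1})+O(h^\infty).$$
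Choose $s_0$ such that $2C_0s_0\le(2\a-1)c_0$. The right-hand side is then $O(h^{-m+M(2\a-1)c_0/2})$, which is absurd for large $M$.
\end{proof}

\subsection{Verification of the criterion}\label{sec:ver}

In case (a), take $\mu=0$, $A_0=A$, $\ell=0$, $D=1$ and $\varsigma=1/4$. As (a) applies at any point of $B$, \emph{we may assume from now on that the spectrum is real at $t=0$, for $\rho$ near $\rho_0$.} In the other cases, $\mu+A_0$ is the block associated with $\Pi$, and $\tr A_0=0$.

In case (c), take $\ell=k$, $D=1$ and $k/(k+1)<\varsigma<1$. Then \eqref{blow} follows from Taylor's formula.

In case (b), $\d_tP\ne0$ implies that the adjugate of $\lambda_0-A(0,\rho_0)$ is not zero. Thus $A_0(0,\rho_0)$ is a single Jordan block. We can therefore take $A_0$ in companion form, with ones above the diagonal and last row $(-c_r,\dots,-c_2,0)$. Its characteristic polynomial is $\lambda^r+\sum_{j\ge2}c_j\lambda^{r-j}$. The number $c=\d_tc_r(0,\rho_0)$ is nonzero, and positive if $r=2$.

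At $t=0$ the roots are real, and the sum of their squares is $-2c_2$. This smooth nonnegative function vanishes at $\rho_0$. Hence the roots are $O(|\rho-\rho_0|)$, and $c_j(0,\rho)=O(|\rho-\rho_0|^j)$. Take
$$\ell=1/r,\qquad w_i=(i-1)/r,\qquad 1/r<\varsigma<(r+1)/(2r).$$
The scaling \eqref{blow} preserves the companion form and replaces $c_j$ with $\theta^{-j/r}c_j(\theta s,\rho_0+\theta^\varsigma\rho)$. This tends to $0$ if $j<r$, and to $cs$ if $j=r$. So $a(1)$ has characteristic polynomial $\lambda^r+c$, which has a non-real root. \qed

\section{Proof of Theorems \ref{th:thin} and \ref{th:jet}(d): returning bicharacteristics}\label{sec:thin}

We extend the coefficients smoothly to $t<0$. Bicharacteristics are integral curves $z=(t,\tau,\rho)$ of the Hamilton field of $\det(\tau+A(t,\rho))$, on which this function vanishes. We call an arc $z:[0,s_1]\to\R^{2d+2}$ \emph{returning} if it lies above $[0,T)\times B$, with $t>0$ in its interior, and with $t=0$ and $\dot t\ne0$ at both ends.

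\subsection{Returning arcs are an obstruction}

Let $y_h$ be a family of functions of $(t,x)$, polynomially bounded in $1/h$. We say that $y_h=O(h)$ at a point of phase space if $\|\op(a)y_h\|_{L^2}=O(h)$ for some $a\in C_c^\infty$ which does not vanish there. We use propagation of singularities \cite{DH} in the following form.

\smallskip
\emph{If $Ly_h=O(h)$ at every point of a compact bicharacteristic arc, and $y_h=O(h)$ at one end, then $y_h=O(h)$ at the other end.}
\smallskip

\noindent Indeed, composing $-ihL$ on the left with the quantized adjugate of $\tau+A$ gives a system with real scalar principal symbol $\det(\tau+A)$. After a cut-off in phase space, the estimate of \cite[Proposition 2.5]{DZ} applies to it, with the loss of one power of $h$ on the source.

\begin{prop}\label{prop:ret}
If there is a returning arc, then \eqref{E} is false for all $\a>1/2$.
\end{prop}

\begin{proof}
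Prolong the arc slightly, so that both ends lie in $t<0$. It does not meet itself, since it would otherwise be periodic and reach $t<0$ within $(0,s_1)$.

Write $z(0)=(0,\tau_a,x_a,\xi_a)$. As $\dot t(0)\ne0$, the eigenvalue $-\tau_a$ is simple. Lax's construction \cite{Lax} gives, in a neighborhood $\mathcal V$ of $(0,x_a)$, a function
$$w^a=e^{i\varphi/h}(b_0+hb_1),\qquad Lw^a=O(h),$$
with $\varphi$ real and $b_0$ nowhere zero. For some small $s_0>0$, the arc $z([0,s_0])$ lies on the graph of $d\varphi$. Let $\chi\in C_c^\infty(\mathcal V)$ be equal to $1$ near $(0,x_a)$. We take its support so small that:
\begin{itemize}
\item the graph of $d\varphi$ above $\operatorname{supp}\chi$ does not meet $z([s_0,s_1])$;
\item $\chi$ vanishes near the projection of $z(s_0)$, and is constant near that of $z(s_1)$.
\end{itemize}
Apply \eqref{E} to $v=(\chi w^a)(0)$, with $\e=h^M$ and $M(2\a-1)\ge m+1$. Then $w$ is polynomially bounded and $Lw=O(h)$.

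The function $y=1_{t>0}(w-\chi w^a)$ satisfies $Ly=O(h)-1_{t>0}[L,\chi]w^a$. By the choice of $\chi$, we have $Ly=O(h)$ along the arc for $s\ge s_0$. Since $y=0$ for $t<0$, propagation from the far end shows that $w=O(h)$ at $z(s_0)$.

The function $y'=1_{t>0}(w-w^a)$ satisfies $Ly'=O(h)$ in $\mathcal V$, up to a term supported in $\{t=0\}$ away from $x_a$. Propagation from the near end shows that $w-w^a=O(h)$ at $z(s_0)$. Thus $w^a=O(h)$ at $z(s_0)$, which contradicts $b_0\ne0$.
\end{proof}

\subsection{Existence of a returning arc}

We prove Theorem \ref{th:thin}. As in Section \ref{sec:ver}, the spectrum may be assumed real at $t=0$. Near $(0,\rho_0)$, let $p$ be the real monic factor of $\det(\tau+A)$, of degree $r$ in $\tau$, which carries the roots close to $-\lambda_0$. Up to parametrization, its bicharacteristics are those of the determinant. Let $\mathcal B$ be a small open ball centered at $\rho_0$. Let $\chi(\rho)\in[0,1]$ be smooth, positive exactly on $\mathcal B$, and equal to $1$ near $\rho_0$. Let $\Sigma$ be the part of $\{p=0,\ dp\ne0\}$ where $\rho\in\bar{\mathcal B}$ and $|t|$ is small.

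\smallskip
\emph{Area and flux.} For every ball $\mathcal O$ of radius $\varrho$,
\begin{equation}\label{area}
\operatorname{area}(\Sigma\cap\mathcal O)\le C\varrho^{2d+1}.
\end{equation}
To see this, choose a basis of $\R^{2d+2}$ made of vectors close to $\d_\tau$. The $r$-th derivative of $p$ along each of them does not vanish. By Rolle's theorem, lines in these directions meet $\Sigma$ at most $r$ times, and the area formula gives \eqref{area}.

Let $V=H_p/|\nabla p|$ and $\omega=d\tau\wedge dt+d\xi\wedge dx$. On $\Sigma$, the contraction of the area form with $V$ is $\pm\omega^d/d!$, which is closed. So the flow of $V$ preserves area, and its flux is $|\omega^d|/d!$. On $S_0=\{t=0,\ \rho\in\mathcal B,\ p=0,\ \d_\tau p\ne0\}$, the flux is $d\rho$ on each sheet. By (i), the total flux through $S_0$ is $r|\mathcal B|$.

\smallskip
\emph{The trajectories.} From each point of $S_0$, follow $\pm V$ into $t>0$. Since hyperbolicity is lost, there are a point $\rho_1$, near which $\chi=1$, and an interval of times $t_1>0$, as small as we wish, such that $p(t_1,\cdot,\rho_1)$ has non-real roots. Along each trajectory, the critical values of $t/\chi$ form a null set. By Fubini's theorem, we can choose $t_1$ in this interval so that it is a regular value for almost every trajectory. Set $\gamma=t_1\chi$, and stop each trajectory when it leaves $\Sigma\cap\{0<t<\gamma(\rho)\}$.

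A point lies on at most two of these trajectories, one for each direction. Hence, for every Borel set $\mathcal O$,
\begin{equation}\label{tube}
\int_{S_0}\operatorname{length}(\text{trajectory}\cap\mathcal O)\,d\rho\le2\operatorname{area}(\Sigma\cap\mathcal O).
\end{equation}
In particular almost every trajectory has finite length, and therefore an endpoint.

Let $\mathcal Z$ be the set of zeros of $p$ at which either $t>0$ and $dp=0$, or $t=0$ and $\d_\tau p=0$, or $t=0$ and $\rho\in\d\mathcal B$. Its $2d$-dimensional Hausdorff measure is zero. For $t>0$ this is (ii). At $t=0$, the zeros of $p$ lie in the sets $\{\d_\tau^jp=0\ne\d_\tau^{j+1}p\}$, $0\le j<r$. These are locally smooth graphs over $\rho$, and this part of $\mathcal Z$ projects onto a null set by (i).

Given $\varrho_0>0$, cover $\mathcal Z$ with balls of radii $\varrho_i<\varrho_0$ such that $\sum\varrho_i^{2d}$ is arbitrarily small. A trajectory of length greater than $\varrho_0$ which ends in the $i$-th ball spends a length at least $\varrho_i$ in the doubled ball. By \eqref{area} and \eqref{tube}, such trajectories have flux at most $C\varrho_i^{2d}$. So almost no trajectory ends in $\mathcal Z$.

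Consequently, almost every trajectory either is returning, or ends transversally on the top $\{t=\gamma(\rho)>0\}$. Distinct trajectories of the second kind have distinct endpoints, and flux is preserved. It remains to show that the flux through the top is less than $r|\mathcal B|$.

\smallskip
\emph{Flux through the top.} Parametrize the top by
$$(\tau,\rho')\longmapsto\big(\gamma(\rho'),\tau,\exp(\tau H_\gamma)\rho'\big),\qquad\rho'\in\mathcal B.$$
The $\tau$-lines are the integral curves of $-H_{t-\gamma}$, which spans the kernel of $\omega$ on this hypersurface. So $\omega$ pulls back to $d\xi'\wedge dx'$. If $\tilde p$ is the pull-back of $p$, the flux is thus at most
$$\int_{\mathcal B}\#\{\tau:\tilde p(\tau,\rho')=0\}\,d\rho'.$$
As $t_1\to0$, we have $\d_\tau^r\tilde p\to r!$ uniformly for bounded $\tau$. By Rolle's theorem, the integrand is at most $r$. For $\rho'$ near $\rho_1$ we have $\tilde p=p(t_1,\tau,\rho')$, and the integrand is at most $r-2$. Hence a returning arc exists, and Proposition \ref{prop:ret} concludes the proof. \qed

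\subsection{Double eigenvalues}

We prove Theorem \ref{th:jet}(d). Here $p=(\tau+\mu)^2-\Delta$. Let $q$ be the quadratic Taylor polynomial of $\Delta$ at $(0,\rho_0)$, with $\rho_0$ taken as the origin of $\rho$. We may assume $\Delta(0,\cdot)\ge0$, so that $q(0,\cdot)\ge0$. Since $q$ is even, it takes a negative value at a point with $t>0$, and hyperbolicity is lost. There are three cases.

\smallskip
\emph{First case: $q(0,\cdot)\not\equiv0$.} Then $\Delta(0,\cdot)$ has a nonzero second derivative, so its zero set is null. Moreover $q$ is indefinite, hence of rank at least two. So $\{d\Delta=0\}$ lies in a manifold of dimension $2d-1$, and Theorem \ref{th:thin} applies.

\smallskip
\emph{Second case: $q=-ct^2$, with $c>0$.} If $A_0(0,\rho_0)\ne0$, we can take $A_0=\left(\begin{smallmatrix}0&1\\\Delta&0\end{smallmatrix}\right)$. Proposition \ref{prop:scal} applies, with $\ell=1$, $D=\operatorname{diag}(1,t)$ and $\varsigma=3/4$. Otherwise, the linear part $tG+G'(\rho)$ of $A_0$ has determinant $ct^2$. On real traceless $2\times2$ matrices, the determinant is a quadratic form of signature $(+,-,-)$. For this form, $G$ is positive, while $G'(\rho)$ is isotropic and orthogonal to $G$. Hence $G'=0$, and (c) applies with $k=1$.

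\smallskip
\emph{Third case: $q=t\,l(\rho)-ct^2$, with $l$ linear and nonzero.} Choose $\rho_1=O(\varrho)$ with $l(\rho_1)=-\varrho$, where $\varrho>0$ is small. Then $0\le\Delta(0,\rho_1)\le C\varrho^3$. In the region $|t|+|\rho-\rho_1|\le\varrho^{3/2}$, we have
$$\d_t\Delta=-\varrho+O(\varrho^{3/2}),\qquad\nabla_\rho\Delta=O(\varrho^{3/2}).$$
If $\Delta(0,\rho_1)=0$, then (b) applies at $\rho_1$. Otherwise, follow the bicharacteristic from $(0,\rho_1)$ with $\tau+\mu=\sqrt\Delta$. In the above region,
$$\dot t=2(\tau+\mu),\qquad\ddot t=2\d_t\Delta+2\{\mu,\Delta\}=-2\varrho+O(\varrho^{3/2}),\qquad|\dot\rho|\le C(|\dot t|+\varrho^{3/2}).$$
As $0<\dot t(0)\le C\varrho^{3/2}$, the curve comes back transversally to $t=0$ at $s=O(\varrho^{1/2})$. It has then moved by $O(\varrho^2)$, so it has not left the region. Proposition \ref{prop:ret} applies. \qed

\section{Proof of Theorem \ref{th:ex}: stability without hyperbolicity}

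\subsection{The model system}

Fix $n\ge100$. The unknown is $z=(z_1,\dots,z_n)$, with $z_k\in\C^3$ and indices taken modulo $n$. For $1\le k\le n$, consider
\begin{equation}\label{lewy}
\d_tz_k+i\d_{x_1}z_k+i(t+k)\d_{x_2}z_k=Q(z_{k-1}),\qquad Q(\zeta)=(\zeta^2\bar\zeta^3,\zeta^3\bar\zeta^1,\zeta^1\bar\zeta^2),
\end{equation}
where superscripts denote components. We write this as $Lz=\cQ(z)$, and let $\cR(z)=Lz-\cQ(z)$. As a real system of size $6n$, it has eigenvalues $\pm i\omega_k(t,\xi)$, with $\omega_k=\xi_1+(t+k)\xi_2$.

The operators in \eqref{lewy} are forms of Lewy's operator \cite{Le}, and they have solutions which are Gaussian pulses in time. We use products of such pulses to correct errors at lower frequencies, in an iteration modelled on that of Nash \cite{Na}.

Extending the data, we may work on the torus $\mathbb T^2$. For $\kappa\in\mathbb Z^2$, let $|\kappa|=\max|\kappa_l|$. We use the algebra norms
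$$\|f\|=\sum|\hat f(\kappa)|,\qquad\|f\|_1=\sum(1+|\kappa|)|\hat f(\kappa)|,$$
with a supremum in time when $f$ depends on $t$. The \emph{degree} of $f$ is the largest $|\kappa|$ in its spectrum. On the mode $\kappa$ of $z_k$, the operator $L$ acts as $\d_t-\omega_k(t,\kappa)$, and $|\omega_k|\le(n+2)|\kappa|$ for $t\le1$. Constants $C$ may depend on $n$.

\begin{prop}\label{prop:nash}
Let $\Lambda$ be a large integer, $1/\Lambda\le\tau\le1$ and $\exp(-\Lambda^{3/2})\le\s\le1$. Let $z$ be Lipschitz on $[0,\tau]$, of degree at most $\Lambda$, with
$$\|z\|\le\s^{1/2},\qquad\|\cR(z)\|\le\s\Lambda^{-20}.$$
Let $f(x)$ have spectrum in $\{|\kappa|>\Lambda\}$, with $\|f\|_{H^{200}}\le\s$. Then \eqref{lewy} has a $C^1$ solution $z'$ such that
$$z'(0)=z(0)+f,\qquad z'(\tau)=z(\tau),\qquad\|z'-z\|_1\le C\s^{1/2}\Lambda^{-1}.$$
\end{prop}

\subsection{One step of the iteration}

\begin{lem}\label{lem:step}
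Let $z$ be as in Proposition \ref{prop:nash}, except that $\|z\|\le2\s^{1/2}$. There is a Lipschitz $z^+$, of degree at most $C\Lambda^8$ and equal to $z$ at $t=0$ and $t=\tau$, such that
$$\|z^+-z\|\le C\s^{1/2}\Lambda^{-9},\qquad\|\cR(z^+)\|\le C\s\Lambda^{-198}.$$
\end{lem}

\begin{proof}
Cut $[0,\tau]$ into blocks, each made of $600n$ slots of length $2\ell$, with $\Lambda^{-2}/2\le\ell\le\Lambda^{-2}$. We correct $z$ on each block $J$ without changing its end values. On $J$, and for degrees at most $C\Lambda$, the linear flow is $1+O(\Lambda^{-1})$. The number of operations below depends only on $n$.

\smallskip
\emph{Step 1: an accurate solution.} Let $z^0=z$. Let $z^{j+1}$ solve $Lz^{j+1}=\cQ(z^j)$ and agree with $z$ at the right end of $J$. Then $\|z^1-z^0\|\le C\ell\|\cR(z)\|$, and each further difference gains a factor $C\ell$. So $\tilde z=z^n$ has degree at most $C\Lambda$, and
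$$\|\tilde z-z\|\le C\s\Lambda^{-22},\qquad\|\cR(\tilde z)\|\le C\s\Lambda^{-198}.$$
It remains to steer the mismatch $z-\tilde z$ at the left end of $J$ to zero. Set $\mathcal M(v)=\cQ(\tilde z+v)-\cQ(\tilde z)$.

\smallskip
\emph{Step 2: removing one component.} Let $I=[t_0-\ell,t_0+\ell]$ be a slot. Let $e(x)$ have degree at most $C\Lambda$, with $\|e\|\le C\s\Lambda^{-22}$. Let $g$ be one of the $3n$ scalar components of $e$, also viewed as a vector with all other entries zero. We claim that there is $v$ on $I$, of degree at most $C\Lambda^8$, with
\begin{equation}\label{slot}
v(t_0-\ell)=e,\qquad\|v\|\le C\s^{1/2}\Lambda^{-9},\qquad\|Lv-\mathcal M(v)\|\le C\s\Lambda^{-198},
\end{equation}
and such that $v(t_0+\ell)=e-g+O(\Lambda^{-1}\|e\|)$ has degree at most $C\Lambda$.

We may assume that $e\ne0$ and, by symmetry, that $g$ is the third component of $e_{k+1}$. Let
$$K=\big(\lfloor(t_0+k)\Lambda^8\rfloor,-\Lambda^8\big),\qquad p=\Lambda^2\|e\|^{1/2}\le C\s^{1/2}\Lambda^{-9}.$$
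For $t\in I$, $|\kappa|\le C\Lambda$ and bounded integers $j$,
\begin{equation}\label{res}
\omega_{k'}(t,jK+\kappa)=j\Lambda^8(k-k'+t_0-t)+O(\Lambda).
\end{equation}
Let $w$ be the solution of $Lw=0$ whose only nonzero components are given by
$$w_k^1(t_0)=-\pi^{-1/2}\Lambda^4p^{-1}g\,e^{iK\cdot x},\qquad w_k^2(t_0)=p\,e^{iK\cdot x}.$$
By \eqref{res}, $\|w(t)\|\le Cp\,e^{-\Lambda^8(t-t_0)^2/2}$, and $\cQ(w)$, which has degree at most $C\Lambda$, satisfies
\begin{equation}\label{kick}
\cQ(w)=-\pi^{-1/2}\Lambda^4e^{-\Lambda^8(t-t_0)^2}\big(g+O(\Lambda^{-1}\|e\|)\big).
\end{equation}

All the functions below have spectrum in $\{jK+\kappa:|j|\le C,\ |\kappa|\le C\Lambda\}$. We split them into a low part $f^\flat$ (where $j=0$) and a high part $f^\sharp$ (where $j\ne0$). Let $[f]=\sup_Ie^{\Lambda^4|t-t_0|}\|f(t)\|$, so that $[w]\le Cp$.

We define a right inverse $\mathcal G$ of $L$ on those $f$ for which $f_k^\sharp=0$. Low modes are integrated from the left end of $I$, with zero datum. For high modes of index $k'\ne k$, \eqref{res} shows that $\omega_{k'}$ has constant sign and $|\omega_{k'}|\ge\Lambda^8/2$. We integrate from the left end if this sign is negative, and from the right end otherwise. Then
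$$\|\mathcal Gf\|\le C\ell\|f\|,\qquad\|\mathcal Gf^\flat\|\le C\int_I\|f^\flat(t)\|dt,\qquad[\mathcal Gf^\sharp]\le C\Lambda^{-8}[f^\sharp].$$
Let $\tilde e$ solve $L\tilde e=0$, with $\tilde e(t_0-\ell)=e$, and define
$$v^0=w+\tilde e,\qquad v^{j+1}=v^0+\mathcal G\mathcal M(v^j),\qquad0\le j\le n-2.$$
The component $k'$ of $\mathcal M(v)$ depends only on $v_{k'-1}$, and is low if $v_{k'-1}$ is low. So the high part of $\mathcal M(v^j)$ lies in the components $k+1,\dots,k+j+1$. For $j\le n-2$ these do not include $k$, and the iteration is well defined.

By induction,
\begin{equation}\label{ind}
[(v^j)^\sharp-w]\le C\Lambda^{-8}p,\qquad\|(v^j)^\flat\|\le C\|e\|.
\end{equation}
Indeed, these bounds give $[\mathcal M(v^j)^\sharp]\le Cp$. Since $\Lambda^{-8}p^2\le\|e\|$, they also give $\mathcal M(v^j)^\flat=\cQ(w)+O(\|e\|)$. Therefore
$$(v^{j+1})^\flat=\tilde e+\mathcal G\cQ(w)+O(\ell\|e\|),$$
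and \eqref{kick} closes the induction. The same formula shows that the low part of $v^{n-1}$ goes from $e$ to $e-g+O(\Lambda^{-1}\|e\|)$ across $I$.

Next, $\|\mathcal M(v^0)\|\le C\s$, whence $\|v^{j}-v^{j-1}\|\le C\s\ell^j$. Thus
$$\|Lv^{n-1}-\mathcal M(v^{n-1})\|=\|\mathcal M(v^{n-2})-\mathcal M(v^{n-1})\|\le C\s\ell^{n-1}\le C\s\Lambda^{-198}.$$
By \eqref{ind}, the high part of $v^{n-1}$ is $O(e^{-\Lambda^2/2})$ at both ends of $I$. We obtain $v$ by subtracting the affine function of $t$ with these end values. This adds an error $O(\Lambda^8e^{-\Lambda^2/2})$, which is admissible since $\s\ge\exp(-\Lambda^{3/2})$. The claim follows.

\smallskip
\emph{Step 3: conclusion.} Start from the mismatch of Step 1, and apply Step 2 in the successive slots, to each of the $3n$ components in turn. A round of $3n$ slots multiplies $\|e\|$ by at most $C\Lambda^{-1}$. After the $200$ rounds in $J$, the mismatch is $O(\s\Lambda^{-222})$. We remove it with an affine function of $t$ which vanishes at the left end of $J$, at the cost of an error $O(\s\Lambda^{-220})$. Then $z^+=\tilde z+v$ has the required properties.
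\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nash}]
Apply Lemma \ref{lem:step}, and add $(1-t/\tau)f_\Lambda$ to $z^+$, where $f_\Lambda$ is the part of $f$ with $\Lambda<|\kappa|\le\Lambda^9$. By the Cauchy--Schwarz inequality, $\|f_\Lambda\|\le C\s\Lambda^{-199}$. The result has degree at most $\Lambda^9$, and residual at most $C\s\Lambda^{-190}\le\s(\Lambda^9)^{-20}$. It differs from $z$ by at most $C\s^{1/2}\Lambda^{-1}$ in the norm $\|\cdot\|_1$.

We repeat this with $\Lambda^9,\Lambda^{81},\dots$ in place of $\Lambda$. The bound $2\s^{1/2}$ is preserved. The iterates converge in $\|\cdot\|_1$, and their residuals tend to zero. The limit solves \eqref{lewy} and has the stated end values. It is continuous together with its spatial gradient, hence $C^1$ by the equation.
\end{proof}

\subsection{Proof of (i)}

Take $n=100$, and let $z^{in}$ be a datum with $\e=\|z^{in}\|_{H^{200}}$ small. Let $\Lambda$ be the integer part of $\log(1/\e)/(4n+8)$. Let $z$ solve $Lz=0$ on $[0,1]$, with datum the part of $z^{in}$ of degree at most $\Lambda$. Then $\|z\|_1\le C\e^{3/4}$ and $\|\cR(z)\|\le C\e^{3/2}$. Proposition \ref{prop:nash} applies with $\s=\e$, $\tau=1$ and $f=z^{in}-z(0)$. It gives a solution with datum $z^{in}$ and $\|z'\|_1\le C\e^{1/2}$. \qed

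\subsection{Proof of (ii)}

Let $\eta=(1-\a)/6$, and choose $n\ge100$ such that $(3n-1)\eta\ge1$. We label the $\nu=3n$ scalar components of $z$ modulo $\nu$, and denote by $\mathbf e_p$ and $E_{pq}$ the standard basis vectors and matrices. The idea is to contract high frequencies linearly, with little growth in other directions, until Proposition \ref{prop:nash} can erase them.

\smallskip
\emph{Linear moves.} Let $j\ge1$ and $\beta=2^{-j}$. A \emph{linear move} is the evolution over $0\le s\le1$ of one of the systems
$$\d_sz=\beta E_{pq}z\quad(p\ne q),\qquad\d_sz=\pm i\beta E_{pp}\d_{x_l}z.$$
The corresponding Fourier multipliers are $1+\beta E_{pq}$ and $\exp(\mp\beta\kappa_lE_{pp})$. Conjugating the first with the second yields $1+\beta e^{\pm\beta\kappa_l}E_{pq}$. Four such factors give
$$1+gE_{pq},\qquad g=2\beta(\cosh\beta\kappa_1+\cosh\beta\kappa_2).$$
Applying these for the pairs $(p,p+1)$, $(p+1,p+2),\dots$, in this order, we realize
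$$S_p=1+g\sum_{0\le i\le\nu-2}E_{p+i,p+i+1}$$
with a fixed number of moves. All the intermediate multipliers are bounded by $Ce^{2\beta|\kappa|}$. The vectors $v_p=\sum_{0\le i<\nu}(-g)^{-i}\mathbf e_{p+i}$ satisfy
\begin{equation}\label{small}
|S_pv_p|=g^{1-\nu}.
\end{equation}
If $g\ge4$, they form a basis of $\C^\nu$ which is uniformly bounded, as is its dual basis.

\smallskip
\emph{The system.} Let $\tau_j=2^{-20}4^{-j}/(n+2)$. \emph{Stage $j$} consists of the following operations, for $p=1,\dots,\nu$ in turn:
\begin{itemize}
\item run the moves which realize $S_p$;
\item run \eqref{lewy} over $[0,\tau_j]$, then run it backwards from $\tau_j$ to $0$;
\item run the moves which realize $S_p$ backwards.
\end{itemize}
We place stage $j$ in the time interval $[1/(j+1),1/j]$, divided equally between the moves. Each move is traversed through a rescaled copy of a fixed smooth monotone function, flat at both ends. This defines a semi-linear system with coefficients independent of $x$. In stage $j$, the $k$-th derivatives of the coefficients are $O(2^{-j}j^{2k+2})$, so the system is smooth up to $t=0$. Non-real eigenvalues occur in every stage.

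\smallskip
\emph{The solution.} Let $\e=\|z^{in}\|_{H^{200}}$ be small, $\mathsf L=\log(1/\e)$, and $\mu_j=2^j(\eta\mathsf L+j)$. In stage $j$ we shall pass from the part of $z^{in}$ of degree at most $\mu_{j+1}$ to the part of degree at most $\mu_j$.

For $\mu_j<|\kappa|\le\mu_{j+1}$ we have $g\ge\beta e^{\beta|\kappa|}\ge\e^{-\eta}\ge4$, and we decompose $\hat z^{in}(\kappa)=\sum_pc_pv_p$. For $1\le p\le\nu+1$, let $\zeta_p$ have Fourier coefficients $\hat z^{in}(\kappa)$ for $|\kappa|\le\mu_j$, $\sum_{q\ge p}c_qv_q$ for $\mu_j<|\kappa|\le\mu_{j+1}$, and zero otherwise. We need to go from $\zeta_p$ to $\zeta_{p+1}$ in the $p$-th part of the stage. The linear moves take $\zeta_p$ to $a=S_p\zeta_p$, and take $a'=S_p\zeta_{p+1}$ back to $\zeta_{p+1}$.

For $|\kappa|\le\mu_{j+1}$, either $\beta|\kappa|\le1$, or $|\kappa|\ge2^j$ and $e^{2\beta|\kappa|}\le C\e^{-4\eta}|\kappa|^6$. So during the linear moves $\|z\|_1\le C\e^{1-4\eta}$. By \eqref{small} and the choice of $n$,
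$$\|a-a'\|\le C\e\sum_{|\kappa|>\mu_j}|\hat z^{in}(\kappa)|\le C\e^22^{-199j}.$$

It remains to find two solutions of \eqref{lewy} on $[0,\tau]$, $\tau=\tau_j$, which start from $a$ and $a'$ and have the same final value. Let $z^0=0$, and let $z^{i+1}$ solve $Lz^{i+1}=\cQ(z^i)$ with datum $a$, for $0\le i\le20$. These functions have degree at most $2^{20}\mu_{j+1}$, and
$$(n+2)2^{20}\mu_{j+1}\tau\le\eta\mathsf L+2.$$
So on these degrees the linear flow is bounded by $C\e^{-\eta}$. It follows that $\|z^i\|_1\le C\e^{\a+\eta}$, and that successive differences gain a factor $C\tau\e^\a$. Both $z^{21}$ and $z^{21}+(1-t/\tau)(a'-a)$ therefore have residuals at most $C\tau^{20}\e^{2\a+2\eta}$.

For $\e$ small, uniformly in $j$, Proposition \ref{prop:nash} applies to both functions, with $\s=\e^{2\a}$, $\Lambda=\lceil\mathsf L/\tau\rceil$ and $f=0$. It provides the two solutions. We run the first forwards and the second backwards.

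We have now defined a solution on $(0,1]$ with $\|z\|_1\le C\e^\a$. As $j\to\infty$, the linear multipliers tend to the identity for each $\kappa$, while $\|z^{21}-z^1\|_1$, $\|a-a'\|_1$ and the corrections from Proposition \ref{prop:nash} tend to zero. By dominated convergence, $z(t)\to z^{in}$ in $\|\cdot\|_1$ as $t\to0$. By the equation, $z$ is $C^1$ on $[0,1]\times\mathbb T^2$. \qed

\end{document}
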